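\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title[Quantum corrections to the current statistics]{Sharp Quantum Corrections to the Current Statistics in Charge Conserving Random Circuits}
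\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the charge carried across a bond by a brickwork circuit of Haar random, charge conserving quantum gates, started from a domain wall with densities in $(0,1)$. After averaging over the gates, this charge is the current of a symmetric exclusion process. We prove that the moment generating function of a single circuit, divided by that of the exclusion process, tends to one with a variance of exact order $t^{-1/2}$. This holds at every nontrivial real counting field and in every local dimension, qubits included. In particular, the quantum correction to the variance of the current has the order $t^{-1/2}$ predicted by McCulloch, De Nardis, Gopalakrishnan and Vasseur. The proof is an energy estimate for two copies of the circuit, which also shows that the copies decouple in trace norm.
\end{abstract}

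\maketitle

\section{Introduction}

A basic question of non-equilibrium statistical mechanics is how accurately a classical stochastic process can describe the fluctuations of a conserved quantity under an interacting unitary dynamics, \emph{cf.}\ \cite{Ber}. The standard model for it is the charge conserving random circuit of \cite{KVH,RPK}. Each site of a chain carries a charge $0$ or $1$ and a neutral degree of freedom of dimension $d\geq1$, so that $d=1$ is a chain of qubits. Two-site unitary gates act on the even and the odd bonds in turn. They are independent, conserve the charge, and are otherwise Haar distributed. The gates are drawn once and then kept fixed while the experiment is repeated.

Prepare the chain with density $\rho_-$ on the left and $\rho_+$ on the right, and measure the charge in the right half at times $0$ and $t$. The difference is the \emph{current} $J_t$. Its moment generating function $Z_t(\lambda)$, known as the full counting statistics, depends on the circuit. The average $\bar Z_t(\lambda)$ over circuits is the generating function of the current in a discrete time symmetric simple exclusion process (SSEP), and $\log\bar Z_t(\lambda)$ is of order $\sqrt t$ \cite{DG,KKBP}. This says little about a given circuit, since such an average could be carried by rare ones. McCulloch, De Nardis, Gopalakrishnan and Vasseur \cite{MDGV} predicted that the statistics of a single circuit are nevertheless those of the SSEP, with quantum corrections of order $t^{-1/2}$. Their evidence is an expansion at large $d$, a spin wave calculation in an effective model, and numerics. We know of no proof for any finite $d$.

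Our first result, Theorem \ref{thm:main}, states that for all $d\geq1$, $\rho_\pm\in(0,1)$ and real $\lambda$,
\[
\E\Big[\Big(\frac{Z_t(\lambda)}{\bar Z_t(\lambda)}-1\Big)^2\Big]\asymp\frac{\lambda^2(\lambda+\mu)^2}{\sqrt t},
\]
where $\mu$ is the difference of the chemical potentials. So the quantum and classical cumulant generating functions, both of order $\sqrt t$, differ by a term that vanishes in probability. Letting $\lambda\to0$ proves the prediction of \cite{MDGV} for the variance of the current.

Our second result, Theorem \ref{thm:copies}, states that two copies of the state, evolved by the same random circuit, are close in trace norm to two independent exclusion processes. Both results come from one estimate. We compare the two copies with two independent SSEP's tilted by the current, in a time dependent $L^2$ norm. Locally, the kets and bras of the two copies can be paired directly or crosswise. Neither pairing makes the norm grow, and only their interference does. Interference requires a wall between the two pairings, and a gate destroys any wall that it covers. The difficulty is that a wall may be spread over a long stretch on which the copies agree. We deal with this by a path argument that is uniform in the length of the stretch.

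\medskip

{\it Related work}. For the SSEP itself, the large time generating function was computed by Derrida and Gerschenfeld \cite{DG}, and its discrete time version is analysed in \cite{KKBP}. For noisy \emph{free} fermions, agreement of a single realization with the SSEP at leading order has been derived in the physics literature, in the boundary driven case in \cite{CRD,ABJSW} and for transient currents in \cite{McC}. Subleading corrections are also computed in \cite{ABJSW}. These works use the Gaussian structure of the state, which is absent here. Bernard, H\"ubner and Scopa \cite{BHS} study several copies of an interacting model under a factorization hypothesis, and find that interactions damp the coherences.

Several of our tools have precedents. The algebra of two copies of a charge conserving gate appears in \cite{KVH,RPK}, and the picture of walls between pairings in \cite{ZN}. That empty regions protect coherence was observed in \cite{RPK2,Hua}, see also \cite{MJG}. Our norm is a quantum $\chi^2$-divergence \cite{TKRWV}, used with a moving reference measure as in Yau's method \cite{Yau}, and path arguments for exclusion processes are classical \cite{DSC}. Finally, we cut the time interval in the middle and treat one half as the time reversal of the other. Xue and Zhao \cite{XZ} use such a cut to solve the variational problem for moderate deviations of the SSEP current.

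\medskip

Section \ref{sec:results} defines the model and states Theorems \ref{thm:main} and \ref{thm:copies}. In Section \ref{sec:copies} we prove a tilted version of Theorem \ref{thm:copies}. Theorem \ref{thm:main} relies on it and is therefore proved afterwards, in Section \ref{sec:main}.

\section{Notation and Results}\label{sec:results}

Fix integers $d\geq1$, $t\geq2$ and $L\geq20t$. Let $\Lambda=\{-L+1,\dots,L\}$ and $\Omega=\{0,1\}^\Lambda$. We write $\eta^{x,y}$ for the configuration $\eta$ with the values at $x$ and $y$ exchanged. For a bond $b=\{x,x+1\}$ and a function $F$ on $\Omega$, put $\eta^b=\eta^{x,x+1}$, $F^b(\eta)=F(\eta^b)$ and
\[
P_bF=\tfrac12(F+F^b),\qquad Q_bF=\tfrac12(F-F^b),\qquad \tau_b(\eta)=\eta(x)-\eta(x+1).
\]
When a bond is used as a number, it stands for its left endpoint. Let $\cN_\Delta=\sum_{x\in\Delta}\eta(x)$ and $\cN_+=\cN_{\{1,\dots,L\}}$.

The Hilbert space is $\cH=\bigotimes_{x\in\Lambda}(\C^2\otimes\C^d)$. A function on $\Omega$ is identified with the operator that is diagonal on the factors $\C^2$ and trivial on the factors $\C^d$. The trace $\Tr$ is normalized on each factor $\C^d$, so that $\Tr F=\sum_\eta F(\eta)$. We use the same convention on $\cH\otimes\cH$, and set $\|Y\|_1=\Tr|Y|$.

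\subsection{The circuit and the exclusion process.}
The space of the two sites of a bond $b$ splits by charge as $V_0\oplus V_1\oplus V_2$, with dimensions $d^2,2d^2,d^2$. A \emph{gate} on $b$ is an element $v$ of $U(V_0)\times U(V_1)\times U(V_2)$. Let $\cB_s$ be the set of bonds $\{x,x+1\}\subset\Lambda$ with $x\equiv s+\epsilon$ mod $2$, where $\epsilon\in\{0,1\}$ is arbitrary. Layer $s$ of the circuit consists of a Haar distributed gate on each bond of $\cB_s$. All gates are independent, and $\P$, $\E$, $\Var$ refer to them. Let $U_s$ be the unitary obtained by applying the first $s$ layers.

By Schur's lemma, $\E[vFv^*]=P_bF$ for a function $F$ and a Haar gate $v$ on $b$. Hence
\[
\E[U_sFU_s^*]=P_s\cdots P_1F,\qquad\text{where } P_s=\prod_{b\in\cB_s}P_b .
\]
The symmetric stochastic matrices $P_s$ are the transition matrices of the brickwork SSEP.

The initial state is the Bernoulli product measure $\nu$ with density $\rho_-$ on $x\leq0$ and $\rho_+$ on $x\geq1$. Put
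\[
\mu=\log\frac{\rho_-(1-\rho_+)}{\rho_+(1-\rho_-)}.
\]
The current $J_t$ is the difference of the outcomes of projective measurements of $\cN_+$ at times $t$ and $0$. For a given circuit, its moment generating function is
\begin{equation}\label{Z}
Z_t(\lambda)=\Tr\big(e^{\lambda\cN_+}\,U_t\,\nu e^{-\lambda\cN_+}\,U_t^*\big),
\end{equation}
and we denote its mean and variance by $\kappa_1(t)$ and $\kappa_2(t)$. Then $\bar Z_t=\E Z_t$ is the moment generating function of the SSEP current through $\{0,1\}$, whose variance we denote by $\bar\kappa_2(t)$.

\subsection{Quantum corrections and decoupling.}
Throughout, $M\geq2$ is fixed, $\rho_\pm\in[1/M,1-1/M]$ and $\lambda\in[-M,M]$. The positive constants $c,C,t_0$ depend only on $M$, and $f\asymp g$ means $cg\leq f\leq Cg$.

The order of the correction is easy to guess. About $t^{3/2}$ gates lie in the diffusive region. Each couples a density gradient $t^{-1/2}$ to a gradient $t^{-1/2}$ of the counting field, and so changes $Z_t/\bar Z_t$ by about $t^{-1}$. If the gates acted separately, the variance would be $t^{3/2}\cdot t^{-2}$. The next theorem shows that their joint effects do not change this order.

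\begin{theorem}\label{thm:main}
For all $d\geq1$ and $t\geq t_0$,
\[
\frac{c}{4d^4-1}\,\frac{\lambda^2(\lambda+\mu)^2}{\sqrt t}\leq
\E\Big[\Big(\frac{Z_t(\lambda)}{\bar Z_t(\lambda)}-1\Big)^2\Big]
\leq C\,\frac{\lambda^2(\lambda+\mu)^2}{\sqrt t}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For all $d\geq1$ and $t\geq t_0$,
\begin{equation}\label{variance}
\frac{c}{4d^4-1}\,\frac{\mu^2}{\sqrt t}\leq\bar\kappa_2(t)-\E\kappa_2(t)=\Var\kappa_1(t)\leq C\,\frac{\mu^2}{\sqrt t}.
\end{equation}
Moreover, for fixed $d$, $\rho_\pm$ and $\lambda\notin\{0,-\mu\}$, the sequence $t^{1/4}\big(\log Z_t(\lambda)-\log\bar Z_t(\lambda)\big)$ is tight, and no subsequence tends to zero in probability.
\end{corollary}

The second theorem concerns the whole state $\varrho_t=U_t\nu U_t^*$. Its average $\nu_t=P_t\cdots P_1\nu$ is the law of the SSEP at time $t$.

\begin{theorem}\label{thm:copies}
For all $d\geq1$ and $t\geq2$,
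\[
\big\|\E[\varrho_t\otimes\varrho_t]-\nu_t\otimes\nu_t\big\|_1\leq C\mu^2t^{-1/4}.
\]
In particular, $\Var\Tr(\varrho_tO)\leq C\mu^2t^{-1/4}\|O\|^2$ for every deterministic self-adjoint operator $O$ on $\cH$, local or not.
\end{theorem}

\begin{remark}
In \cite{MDGV} a correction of order $t^{-1/2}$ is also predicted for the circuit average of each higher cumulant and of $\log Z_t$. We do not prove this. Complex $\lambda$ and the densities $0$ and $1$ are not covered either. Note that $t^{-1/2}$ is the order of an averaged correction. By Corollary \ref{cor}, $t^{-1/2}\log Z_t(\lambda)$ varies from circuit to circuit on the scale $t^{-3/4}$ for real $\lambda$, which is larger than the $O(1/t)$ reported in \cite{MDGV} for imaginary $\lambda$.
\end{remark}

\section{Proof of Theorem \ref{thm:copies}}\label{sec:copies}

In this section we only need $L\geq10t$. We work in a setting that is symmetric under time reversal. Let
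\begin{equation}\label{AB}
A\propto z^{\cN_\Lambda}e^{\theta\cN_+},\qquad B\propto\tilde z^{\cN_\Lambda}e^{\tilde\theta\cN_+},\qquad
a_s=P_s\cdots P_1A,\qquad h_s=P_{s+1}\cdots P_tB,
\end{equation}
where $\log z,\log\tilde z,\theta,\tilde\theta$ are real and bounded in terms of $M$. The sum $\sum_\eta a_sh_s$ does not depend on $s$, and we normalize it to one. The probability measure $\pi_s=a_sh_s$ is the law of a tilted SSEP at time $s$.

The functions $a_s$ and $h_s$ are averages of permuted copies of $A$ and $B$, so flipping one site changes them by a bounded factor. Hence
\begin{equation}\label{finite}
c\leq\pi_s\big(\eta(x)=1\,\big|\,\eta(y),\,y\neq x\big)\leq1-c .
\end{equation}

\subsection{Gradient estimates.}
Call a real function $\Psi$ on ordered pairs of distinct sites a \emph{modulus} of a positive function $F$ if
\[
F(\eta^{x,y})\leq(1+\Psi(x,y))F(\eta)\qquad\text{whenever }\eta(x)=1,\ \eta(y)=0.
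\]

\begin{lemma}\label{lem:modulus}
Let $\Psi$ be a modulus of $F$, and let $x\mapsto x^b$ be the transposition of the two sites of $b$. Then $P_bF$ has the modulus
\[
\Psi'(x,y)=\begin{cases}0&\text{if }\{x,y\}=b,\\ \frac12\big(\Psi(x,y)+\Psi(x^b,y^b)\big)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
This is clear if $b$ equals $\{x,y\}$ or is disjoint from it. Let $b=\{y,y'\}$ with $y'\neq x$. If $\eta(y')=0$, then $P_bF(\eta)=F(\eta)$ and $P_bF(\eta^{x,y})=\frac12(F(\eta^{x,y})+F(\eta^{x,y'}))$, which gives the claim. If $\eta(y')=1$, then $P_bF(\eta^{x,y})=F(\eta^{x,y})$ and $(\eta^b)^{x,y'}=\eta^{x,y}$. By convexity,
\[
P_bF(\eta)\geq\frac{F(\eta^{x,y})}2\Big(\frac1{1+\Psi(x,y)}+\frac1{1+\Psi(x,y')}\Big)\geq\frac{F(\eta^{x,y})}{1+\Psi'(x,y)}.
\]
The case $x\in b$ follows by exchanging particles and holes.
\end{proof}

Suppose $\Psi(x,y)=c_\pm|\chi(y)-\chi(x)|$, where $\chi$ is nondecreasing and $\pm$ is the sign of $y-x$. Then $\Psi'$ has the same form, with the two values of $\chi$ on $b$ replaced by their mean. This passes the increment of $\chi$ across $b$ in equal parts to the two adjacent bonds. So under $n$ successive layers a unit increment spreads as the law of a simple random walk after $n$ or $n-1$ steps. This law is at most $Cq_{n+1}$, where
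\[
q_n(x)=n^{-1/2}e^{-|x|/\sqrt n},\qquad\sum_xq_n(x)\leq C .
\]
The function $A$ has such a modulus, with $\chi$ the indicator of $\{x\geq1\}$ and $c_\pm=e^{\pm\theta}-1$, and similarly for $B$. Therefore
\begin{equation}\label{grad}
|\log(a_s^b/a_s)|\leq C|\theta|\,q_{s+1}(b),\qquad|\log(h_s^b/h_s)|\leq C|\tilde\theta|\,q_{t-s+1}(b).
\end{equation}

We shall also need variants of $(h_s)$. Given $r\leq t$, an interval $\Delta\subset[-5t,t]$ and a sign, put
\begin{equation}\label{variant}
h'_r=\frac{h_re^{\pm\cN_\Delta}}{\pi_r(e^{\pm\cN_\Delta})},\qquad h'_{s-1}=P_sh'_s\quad(1\leq s\leq r).
\end{equation}
Again $\sum a_sh_s'=1$. The function $h_r'$ has a modulus $C|\chi(y)-\chi(x)|$, obtained by adding to the function $\chi$ of $h_r$ a unit step at each end of $\Delta$. Hence
\begin{equation}\label{grad2}
|\log((h'_s)^b/h'_s)|\leq C\sum_{i=1}^3q_{t_i-s+1}(b-x_i)
\end{equation}
for some sites $x_i$ and times $t_i\in[r,t]$. We call these families, and $(h_s)$ itself with $r=t$, the \emph{backward families}. In Subsections \ref{sub:two}--\ref{sub:energy}, $(h_s)_{s\leq r}$ denotes any one of them.

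\subsection{Two copies of the circuit.}\label{sub:two}
Let $(\Gamma_j)$ be a self-adjoint orthonormal basis of the operators on $\C^d\otimes\C^d$, for the normalized trace, with $\Gamma_0$ the identity. A \emph{letter} is an operator
\[
|\eta^1\rangle\langle\xi^1|\otimes|\eta^2\rangle\langle\xi^2|\otimes\Gamma_j,\qquad\eta^1,\eta^2,\xi^1,\xi^2\in\{0,1\},
\]
on the two copies of a site. It is \emph{classical} if $\xi^1=\eta^1$, $\xi^2=\eta^2$ and $j=0$, and \emph{quantum} otherwise. The four classical letters are the \emph{blanks} $\circ$ and $\bullet$, with $(\eta^1,\eta^2)=(0,0)$ and $(1,1)$, and the \emph{discrepancies} $\sD$ and $\bar\sD$, with $(\eta^1,\eta^2)=(1,0)$ and $(0,1)$. Exchanging $\xi^1$ and $\xi^2$ in $\sD$ and $\bar\sD$ gives two quantum letters $\sS$ and $\bar\sS$.

A \emph{word} $\sigma$ has one letter at each site, and so defines four configurations $\eta^1,\eta^2,\xi^1,\xi^2\in\Omega$. The words form an orthonormal basis of the operators on $\cH\otimes\cH$, and $Y(\sigma)$ denotes the coefficient of $\sigma$ in $Y$. Classical words, those with only classical letters, are identified with $\Omega^2$. Their sum is the identity $\one$. Given a bond $b$, we write for instance $\sD\bar\sD\zeta$ for the word with $\sD\bar\sD$ on $b$ and the letters $\zeta$ elsewhere.

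\begin{lemma}\label{lem:comm}
Suppose that $Y$ commutes with $v\otimes v$ for every gate $v$ on $b$.
\begin{itemize}
\item[(a)] $Y(\sigma)$ does not change when the two letters on $b$ are exchanged.
\item[(b)] $Y(\sigma)=0$ if $b$ carries a discrepancy and a quantum letter.
\item[(c)] Fix $\zeta$, and let $\alpha=Y(\sD\bar\sD\zeta)$ and $\beta=Y(\sS\bar\sS\zeta)$. Then $Y({\bullet}{\circ}\zeta)=\alpha+\beta$ and
\[
\sum_{\sigma=\zeta\text{ off }b}\tau_b(\eta^1)\tau_b(\eta^2)|Y(\sigma)|^2=4\operatorname{Re}(\bar\alpha\beta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The irreducible components of the representation $v\otimes v$ are $\mathrm{Sym}^2V_i$ and $\wedge^2V_i$ (when nonzero), once each, and $V_i\otimes V_{i'}$ for $i<i'$, twice each. So its commutant is spanned by $\Pi_i\otimes\Pi_{i'}$ and $(\Pi_i\otimes\Pi_{i'})S$, where $\Pi_i$ projects onto $V_i$ and $S$ exchanges the two copies of $b$. These operators satisfy (a). Those of the first kind contain only classical letters. Those of the second kind contain only letters with $\xi^1=\eta^2$ and $\xi^2=\eta^1$, which are never discrepancies. This proves (b).

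Only $i=i'=1$ matters in (c). There are four choices of $(\eta^1,\eta^2)$ on $b$, two for each sign of $\tau_b(\eta^1)\tau_b(\eta^2)$. The terms involving some $\Gamma_j$ with $j\neq0$ on $b$ come from $(\Pi_1\otimes\Pi_1)S$. Their coefficients are the same for the four choices, so they cancel in the sum. The remaining terms are $\sD\bar\sD$ and $\bar\sD\sD$ with coefficient $\alpha$, from $\Pi_1\otimes\Pi_1$, then $\sS\bar\sS$ and $\bar\sS\sS$ with coefficient $\beta$, from $(\Pi_1\otimes\Pi_1)S$, and finally ${\bullet}{\circ}$ and ${\circ}{\bullet}$, which receive both coefficients. The sum is thus $2(|\alpha+\beta|^2-|\alpha|^2-|\beta|^2)$.
\end{proof}

Part (b) is where the interaction enters. It fails for free fermion gates.

For a positive function $g$ on $\Omega$, put $[g](\sigma)=\big(g(\eta^1)g(\eta^2)g(\xi^1)g(\xi^2)\big)^{1/2}$. Define self-adjoint operators $X_s$ and $\phi_s$ by
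\[
X_s=\E\big[(U_sAU_s^*)^{\otimes2}\big]=(a_s\otimes a_s)^{1/2}(\one+\phi_s)(a_s\otimes a_s)^{1/2}.
\]
Thus $X_s(\sigma)=[a_s](\sigma)\,(\one+\phi_s)(\sigma)$ and $\phi_0=0$. Call an operator \emph{$s$-invariant} if it commutes with $v\otimes v$ for all gates $v$ on all bonds of $\cB_s$. By invariance of the Haar measure, $X_s$ is $s$-invariant. The functions $a_s$ and $h_{s-1}$ lie in the range of $P_s$, so they commute with these gates. Hence $\phi_s$ is $s$-invariant too.

A gate on a bond other than $\{0,1\}$ commutes with $A$. By induction, $U_sAU_s^*$ is the tensor product of an operator on $[-s+1,s]$ and of the factors of $A$ at the other sites. Therefore
\begin{equation}\label{cone}
\phi_s(\sigma)=0\quad\text{if $\sigma$ has a quantum letter outside }[-s+1,s].
\end{equation}

For a positive weight $m$ on words, let $\langle Y,Y'\rangle_m=\sum_\sigma m(\sigma)\overline{Y(\sigma)}Y'(\sigma)$, with norm $\|\cdot\|_m$. We use
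\[
m_s=[a_sh_s],\qquad\hat m_s=[a_sh_{s-1}],\qquad y_s=\|\phi_s\|_{m_s}^2,\qquad\cE_s=\|\phi_s-\phi_{s-1}\|^2_{m_{s-1}}.
\]
For these weights, $\one$ has norm one and inner products of self-adjoint operators are real. The bounds in \eqref{grad} and \eqref{grad2} have bounded sums over $b$. This has the following consequences, which we use without comment. We have $m_{s-1}\asymp\hat m_s\asymp m_s$. These weights change by a bounded factor when one letter is moved any distance by successive adjacent transpositions, or when $\sD\bar\sD$ is replaced by $\sS\bar\sS$ on one bond.

If $\psi$ is $s$-invariant, then so is the operator with coefficients $[h_{s-1}]\psi$. Its adjoint therefore has the same trace against $X_s$ as against $X_{s-1}$. In other words,
\begin{equation}\label{step}
\langle\psi,\one+\phi_s\rangle_{\hat m_s}=\langle\psi,\one+\phi_{s-1}\rangle_{m_{s-1}}.
\end{equation}

\subsection{An estimate on walls.}
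Fix $1\leq s\leq r$. For $b\in\cB_s$, let $\alpha$ and $\beta$ be as in Lemma \ref{lem:comm} with $Y=\phi_s$. They depend on $b$ and $\zeta$. Put
\[
T_b=\sum_\zeta m_s(\sD\bar\sD\zeta)\,|\alpha\beta|,\qquad T_b'=\sum_{\zeta\text{ classical}}m_s(\sD\bar\sD\zeta)\,|\beta|.
\]
A \emph{wall} of a word is a pair of sites, one carrying a discrepancy and the other a quantum letter, with only blanks between them. Its width is the distance between the two sites. Let $w(\sigma)$ be the smallest width of a wall of $\sigma$, or $\infty$ if there is none.

\begin{lemma}\label{lem:wall}
For all $k\geq1$, $1\leq n\leq t$ and $x_0\in\mathbb Z$,
\begin{align}
\sum_{w(\sigma)=k}m_s|\phi_s|^2&\leq Ck\,\cE_s,\label{w1}\\
\sum_{b\in\cB_s}q_n(b-x_0)^2\,T_b&\leq C\big(n^{-3/4}\sqrt{y_s\cE_s}+n^{-1/4}\cE_s+n^{-3/2}y_s\big),\label{w2}\\
\sum_{b\in\cB_s}q_n(b-x_0)^2\,T'_b&\leq C\big(n^{-3/4}\sqrt{\cE_s}+n^{-3/2}\sqrt{y_s}\big).\label{w3}
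\end{align}
\end{lemma}

\begin{proof}
Let $R=\phi_s-\phi_{s-1}$, and drop the index $s$. On every bond, one of $\phi_s$ and $\phi_{s-1}$ satisfies Lemma \ref{lem:comm}. So $|\phi(\sigma)-\phi(\sigma')|\leq|R(\sigma)|+|R(\sigma')|$ if $\sigma$ and $\sigma'$ differ by an adjacent transposition, and $|\phi(\sigma)|\leq|R(\sigma)|$ if $w(\sigma)=1$. Along a path $\sigma_0,\dots,\sigma_j$ of adjacent transpositions we get
\begin{equation}\label{path}
|\phi(\sigma_0)|\leq|\phi(\sigma_j)|+2\sum_{i=0}^j|R(\sigma_i)|,
\end{equation}
and the term $|\phi(\sigma_j)|$ can be omitted if $w(\sigma_j)=1$.

Let $w(\sigma_0)=k$. Take the leftmost wall of width $k$, and move its left letter $j$ steps to the right to obtain $\sigma_j$, $0\leq j<k$. For $j\geq1$ this wall is the only narrowest wall of $\sigma_j$, and it has width $k-j$. So, for fixed $k$, the word $\sigma_j$ determines $j$ and $\sigma_0$. By \eqref{path}, $|\phi(\sigma_0)|^2\leq4k\sum_j|R(\sigma_j)|^2$. Summing over $\sigma_0$ gives \eqref{w1}.

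For the other two bounds, cut $\mathbb Z$ into intervals of $\ell=\lceil\sqrt n\rceil$ sites. The maxima of $q_n(\cdot-x_0)^2$ over these intervals sum to at most $C/n$. So it is enough to show, for each such interval $I$, that
\begin{equation}\label{w4}
\sum_{b\in I}T_b\leq C\big(\sqrt{\ell y\cE}+\ell^{3/2}\cE+y/\ell\big),\qquad
\sum_{b\in I}T'_b\leq C\big(\sqrt{\ell\cE}+\sqrt y/\ell\big).
\end{equation}
By \eqref{cone} we need only consider bonds $b=\{x,x+1\}\subset[-t,t]$, so the paths below stay in $\Lambda$. Given $(b,\zeta)$, let $k\geq0$ be the number of consecutive blanks starting at $x+2$. Starting from $\sigma_0=\sD\bar\sD\zeta$ or from $\sigma_0=\sS\bar\sS\zeta$, move the letter at $x+1$ to the right through these blanks. This gives two paths $\sigma_0,\dots,\sigma_k$.

\emph{The case $k\geq\ell$.} For either path, squaring \eqref{path} and averaging over $j<\ell$ gives
\[
|\phi(\sigma_0)|^2\leq\frac2\ell\sum_{j<\ell}|\phi(\sigma_j)|^2+8\ell\sum_{j<\ell}|R(\sigma_j)|^2 .
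\]
In $\sigma_j$, the site $x$ is one of the last two non-blank sites of $I$, and $(\sigma_j,x)$ determines $j$ and $\sigma_0$. So each word occurs at most twice, and
\begin{equation}\label{long}
\sum_{(b,\zeta):\,k\geq\ell}m\,(|\alpha|^2+|\beta|^2)\leq C(y/\ell+\ell\cE).
\end{equation}
This bounds the contribution to $\sum T_b$. The same argument with $\one$ and $0$ in place of $\phi$ and $R$ shows that the sum of $m$ over these pairs $(b,\zeta)$ with classical $\zeta$ is at most $C/\ell$. By Cauchy--Schwarz and \eqref{long}, the contribution to $\sum T_b'$ is at most $C(\sqrt y/\ell+\sqrt{\cE})$.

\emph{The case $k<\ell$.} The letter at $x+2+k$ is a discrepancy or is quantum. In one of the two paths it forms a wall with the moving letter, and then $w(\sigma_k)=1$. Let $(\sigma_j)$ be that path, and let $\tilde\sigma$ be the first word of the other one. By \eqref{path},
\[
|\alpha\beta|\leq2|\phi(\tilde\sigma)|\sum_{j=0}^k|R(\sigma_j)|.
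\]
The sites $x,\dots,x+2+k$ lie in $I'=[\min I,\min I+2\ell]$. Let $N(\sigma)$ be the number of walls of $\sigma$ inside $I'$. Then $1\leq N(\sigma_j)=N(\sigma_0)\leq N(\tilde\sigma)+2$. The word $\sigma_j$ and its moving wall determine $(b,\zeta,j)$, because $x$ is the last non-blank site before that wall. So a word $\sigma$ occurs at most $N(\sigma)$ times as some $\sigma_j$. For a fixed $\tilde\sigma$, the numbers $k+1$ belonging to different bonds $b$ are the lengths of different gaps between non-blank sites of $I'$, so they sum to at most $2\ell$. By Cauchy--Schwarz,
\begin{align*}
\sum_{(b,\zeta):\,k<\ell}m\,|\alpha\beta|
&\leq C\Big(\sum_{b,\zeta}(k+1)(N(\tilde\sigma)+2)\,m|\phi(\tilde\sigma)|^2\Big)^{1/2}\Big(\sum_{b,\zeta,j}\frac{m|R(\sigma_j)|^2}{N(\sigma_j)}\Big)^{1/2}\\
&\leq C\Big(\ell\sum_\sigma(N+2)\,m|\phi|^2\Big)^{1/2}\sqrt{\cE}.
\end{align*}
Since $N(\sigma)\leq2\ell/w(\sigma)$, and $N(\sigma)=0$ if $w(\sigma)>2\ell$, the bound \eqref{w1} gives $\sum Nm|\phi|^2\leq C\ell^2\cE$. This proves the first half of \eqref{w4}.

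If $\zeta$ is classical, then $\tilde\sigma=\sD\bar\sD\zeta$ and $N(\tilde\sigma)=0$. The same computation with $1$ in place of $|\phi(\tilde\sigma)|$ bounds the contribution to $\sum T_b'$ by $C\sqrt{\ell\cE}$, since the classical words have total weight one.
\end{proof}

\subsection{An energy inequality.}\label{sub:energy}
For $b\in\cB_s$, let $P_{<b}$ be the product of the $P_{b'}$ over the bonds $b'\in\cB_s$ to the left of $b$. Let $f$ be a function on $\Omega^2$ that is invariant under $(\eta^1,\eta^2)\mapsto((\eta^1)^b,(\eta^2)^b)$ for each $b\in\cB_s$. Then $(P_b\otimes Q_b+Q_b\otimes P_b)f=0$. Telescoping, we get for every function $H$ on $\Omega^2$
\begin{equation}\label{tele}
\sum_{\Omega^2}f\,\big(H-P_s^{\otimes2}H\big)=\sum_{b\in\cB_s}\sum_{\Omega^2}f\,(Q_bP_{<b})^{\otimes2}H .
\end{equation}

\begin{lemma}\label{lem:weight}
Let $g>0$ satisfy $P_sg=1$ and $|Q_bg|\leq\delta(b)$ for $b\in\cB_s$. Then
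\[
\sum_\sigma|\phi_s|^2\hat m_s([g]-1)\leq C\sum_{b\in\cB_s}\delta(b)^2T_b,\qquad
\Big|\sum_{\Omega^2}\phi_s\hat m_s([g]-1)\Big|\leq C\sum_{b\in\cB_s}\delta(b)^2T'_b .
\]
\end{lemma}

\begin{proof}
We have $2[g]\leq g(\eta^1)g(\eta^2)+g(\xi^1)g(\xi^2)$. Since $\phi_s$ is self-adjoint, $|\phi_s|^2\hat m_s$ is symmetric under the exchange of $\eta$ and $\xi$. So the first sum is at most $\sum f\,(g\otimes g-1)$, where $f(\eta^1,\eta^2)$ is the sum of $|\phi_s|^2\hat m_s$ over the words with the given $\eta^1,\eta^2$. By Lemma \ref{lem:comm}(a), we may apply \eqref{tele} with $H=g\otimes g$.

Write $Q_bP_{<b}g=\tau_b\gamma_b$, where $\gamma_b$ does not depend on the sites of $b$ and $|\gamma_b|\leq\delta(b)$. In the term $b$ of \eqref{tele}, fix the letters $\zeta$ off $b$. The words that contribute have one particle on $b$ in each of their four configurations, so $\hat m_s$ is constant on them. By Lemma \ref{lem:comm}(c), they sum to $4\gamma_b(\eta^1)\gamma_b(\eta^2)\hat m_s\operatorname{Re}(\bar\alpha\beta)$. This gives the first bound.

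For the second, apply \eqref{tele} with $f=\phi_s\hat m_s$ on $\Omega^2$. For a fixed classical $\zeta$, the sum of $\tau_b(\eta^1)\tau_b(\eta^2)\phi_s$ over the classical letters on $b$ is $2(\alpha+\beta)-2\alpha=2\beta$.
\end{proof}

\begin{proposition}\label{prop:energy}
For every backward family and $1\leq s\leq r$,
\begin{equation}\label{energy}
y_s+\tfrac12\cE_s\leq y_{s-1}+C\theta^4\min(s,r-s+1)^{-3/2}.
\end{equation}
In particular, $y_s+\sum_{u\leq s}\cE_u\leq C\theta^4$.
\end{proposition}

\begin{proof}
Taking $\psi=\phi_s$ in \eqref{step} gives
\begin{equation}\label{step2}
\|\phi_s\|^2_{\hat m_s}=\langle\phi_s,\phi_{s-1}\rangle_{m_{s-1}}+\sum_{\Omega^2}\phi_s(m_{s-1}-\hat m_s).
\end{equation}
Expanding the square in $\cE_s$, we obtain the identity
\[
y_s+\cE_s-y_{s-1}=\sum_\sigma|\phi_s|^2(m_s-\hat m_s)+\sum_\sigma|\phi_s|^2(m_{s-1}-\hat m_s)+2\sum_{\Omega^2}\phi_s(m_{s-1}-\hat m_s).
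\]
Here $m_s=\hat m_s[h_s/h_{s-1}]$ and $m_{s-1}=\hat m_s[a_{s-1}/a_s]$. Lemma \ref{lem:weight} applies to $g=h_s/h_{s-1}$, with $\delta$ a multiple of the right side of \eqref{grad2}. It also applies to $g=a_{s-1}/a_s$, with $\delta=C|\theta|q_s$. All the kernels that occur have index at least $n=\min(s,r-s+1)$. By Lemma \ref{lem:wall},
\[
y_s+\cE_s-y_{s-1}\leq C\big(n^{-3/4}(\sqrt{y_s}+\theta^2)\sqrt{\cE_s}+n^{-1/4}\cE_s+n^{-3/2}(y_s+\theta^4)\big).
\]
So there is $n_0=n_0(M)$ such that, for $n\geq n_0$,
\begin{equation}\label{e1}
y_s+\tfrac12\cE_s\leq y_{s-1}+Cn^{-3/2}(y_s+\theta^4),\qquad Cn^{-3/2}\leq\tfrac12 .
\end{equation}
At most $2n_0$ values of $s$ remain. For these we use \eqref{step2}, Lemma \ref{lem:weight} and the trivial bound $T_b'\leq C\sqrt{y_s}$. They give $y_s\leq C\sqrt{y_s}(\sqrt{y_{s-1}}+\theta^2)$, and hence
\begin{equation}\label{e2}
y_s+\cE_s\leq C(y_{s-1}+\theta^4).
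\end{equation}
Since $y_0=0$ and $\sum_sn^{-3/2}\leq C$, iterating \eqref{e1} and \eqref{e2} gives $y_s\leq C\theta^4$ for all $s\leq r$. Inserting this bound in \eqref{e1} and \eqref{e2} proves \eqref{energy}.
\end{proof}

\subsection{The quantum part.}
From now on $(h_s)$ is the family in \eqref{AB}. It remains to show that $y_s$ decays. We begin with
\[
\omega_s=\sum_{\sigma\text{ not classical}}m_s|\phi_s|^2 .
\]

\begin{lemma}\label{lem:quantum}
For $1\leq s\leq t$, we have $\omega_s\leq Cs^{1/4}\cE_s+C\theta^4s^{-2}$.
\end{lemma}

\begin{proof}
Let $n=\lceil s^{1/16}\rceil$. By \eqref{w1}, the words with $w\leq n^2$ contribute at most $Cn^4\cE_s$. In any other word that contributes, the leftmost quantum letter is preceded by an interval $I$ of $n^2$ blanks. By \eqref{cone} there are at most $2s$ choices of $I$, all inside $[-5t,t]$. Cut $I$ into $n$ blocks of $n$ sites. Either the word is constant on some block, or every block contains a \emph{mixed} bond, that is, one carrying ${\bullet}{\circ}$ or ${\circ}{\bullet}$.

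Consider the words equal to $\bullet$ on a block $\Delta$. Apply Proposition \ref{prop:energy} to the family \eqref{variant} with $r=s$ and the plus sign. The operator $\phi_s$ does not depend on the backward family. On the words in question, the new weight is $m_s/\pi_s(e^{\cN_\Delta-n})^2$. So they contribute at most
\[
C\theta^4\,\pi_s(e^{\cN_\Delta-n})^2\leq C\theta^4e^{-cn}
\]
to $\omega_s$, by \eqref{finite}. The minus sign gives the same bound for the words equal to $\circ$ on $\Delta$.

Next let $\mathcal G_{u,I}$ be the set of words that are blank on $I$ and have at least $n/2$ mixed bonds of $\cB_u$ inside $I$. We claim that
\begin{equation}\label{mixed}
\sum_{\mathcal G_{u,I}}\hat m_u|\phi_u|^2\leq(2/3)^{n/2}\|\phi_u\|^2_{\hat m_u}.
\end{equation}
Indeed, $|\alpha+\beta|^2\leq\frac23(|\alpha+\beta|^2+|\alpha|^2+|\beta|^2)$. By Lemma \ref{lem:comm}, the sum of $|\phi_u|^2$ over the two mixed pairs on a bond of $\cB_u$ is thus at most $2/3$ of its sum over the six pairs ${\bullet}{\circ}$, ${\circ}{\bullet}$, $\sD\bar\sD$, $\bar\sD\sD$, $\sS\bar\sS$, $\bar\sS\sS$, whatever the other letters are. The weight $\hat m_u$ is the same for the six pairs. Fix the set of mixed bonds of $\cB_u$ in $I$ and all the other letters, and apply this inequality on each of these bonds in turn. The enlarged sets of words are disjoint, because the other bonds of $\cB_u$ in $I$ carry ${\circ}{\circ}$ or ${\bullet}{\bullet}$. This proves \eqref{mixed}.

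The words not yet treated lie in $\bigcup_I\mathcal G_{s,I}$ or in $\bigcup_I\mathcal G_{s-1,I}$. On the second union we first use $|\phi_s|^2\leq2|\phi_s-\phi_{s-1}|^2+2|\phi_{s-1}|^2$. By \eqref{mixed} and Proposition \ref{prop:energy}, these words contribute at most $C\cE_s+C\theta^4se^{-cn}$. Altogether, $\omega_s\leq Cn^4\cE_s+C\theta^4sne^{-cn}$.
\end{proof}

\subsection{The classical part.}
The classical coefficients of $X_s$ evolve as two independent SSEP's, with a source given by the coefficients $\beta$. The source is a gradient in both copies, so its effect decays. Let $t_*=\lfloor2t/3\rfloor$.

\begin{lemma}\label{lem:classical}
For $1\leq s\leq t_*$, we have $y_s\leq C\sum_{u=1}^s(s-u+1)^{-1/2}\omega_u$.
\end{lemma}

\begin{proof}
The non-classical words contribute $\omega_s$ to $y_s$. For the classical ones we use duality. Let $G$ be a real function of norm one in $L^2(\pi_s\otimes\pi_s)$. Put $H_s=(h_s\otimes h_s)G$ and $H_{u-1}=P_u^{\otimes2}H_u$. Since $H_{u-1}$ is $u$-invariant, $\sum_{\Omega^2}X_uH_{u-1}=\sum_{\Omega^2}X_{u-1}H_{u-1}$. Also $\sum(a_s\otimes a_s)H_s=\sum X_0H_0$. By \eqref{tele},
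\[
\sum_{\Omega^2}m_s\phi_sG=\sum_{u=1}^s\sum_{\Omega^2}X_u(H_u-H_{u-1})=\sum_{u=1}^s\sum_{b\in\cB_u}\sum_{\Omega^2}\big(Q_b^{\otimes2}X_u\big)\big(K_{u,b}^{\otimes2}G\big),
\]
where
\[
K_{u,b}\,g=Q_bW(h_sg),\qquad W=P_{<b}P_{u+1}\cdots P_s .
\]
We regard $K_{u,b}$ as an operator from $L^2(\pi_s)$ to $L^2(a_u/h_u)$. By Lemma \ref{lem:comm},
\[
Q_b^{\otimes2}X_u=\tfrac12(a_u\tau_b\otimes a_u\tau_b)\,\beta\quad\text{on }\Omega^2,
\]
where $\beta=\phi_u(\sS\bar\sS\zeta)$. By \eqref{cone}, only bonds $b\subset[-t,t]$ matter. The words $\sS\bar\sS\zeta$ with classical $\zeta$ are distinct for distinct $(b,\zeta)$. So Cauchy--Schwarz gives
\[
\Big|\sum_{\Omega^2}m_s\phi_sG\Big|\leq C\sum_{u=1}^s\sqrt{\omega_u}\,\Big(\sum_b\|K_{u,b}^{\otimes2}G\|^2\Big)^{1/2},
\]
and it is enough to prove that
\begin{equation}\label{dual}
\sum_{u,b}(s-u+1)^{1/2}\,\|K_{u,b}^{\otimes2}G\|^2\leq C .
\end{equation}

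We first show that, with $\varepsilon=(s-u+1)^{-1/2}$,
\begin{equation}\label{K}
\|K_{u,b}\|^2\leq C\varepsilon.
\end{equation}
If $|g|\leq1$, then $F=h_s(2+g)$ has a constant modulus $C$. Start two walkers on the sites of $b$, and let them be moved by the fair random swaps of layers $u+1,\dots,s$. By Lemma \ref{lem:modulus}, $WF$ has a modulus whose values on $b$ are $C$ times the probability that the walkers never share a gate. Until they do, the gates containing them perform independent simple random walks, started at distance two. So this probability is at most $C\varepsilon$, and $|Q_bWF|\leq C\varepsilon Wh_s\leq C\varepsilon h_u$. Subtracting the case $g=0$ and optimizing over $g$, we get
\[
\sum_\xi|W(\eta,\xi)-W(\eta^b,\xi)|\,h_s(\xi)\leq C\varepsilon h_u(\eta).
\]
For arbitrary $g$, Cauchy--Schwarz now gives $|K_{u,b}g|^2\leq C\varepsilon h_u\,P_bW(h_sg^2)$. Multiply by $a_u/h_u$ and sum over $\Omega$. Since $W^*P_ba_u=a_s$, this proves \eqref{K}.

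Next write $k=Wh_s$ and $F=W(h_sg)$, so that $k\asymp k^b\asymp h_u$. Then $K_{u,b}=K'_{u,b}+K''_{u,b}$, where
\[
K'_{u,b}\,g=k^b\,Q_b(F/k),\qquad K''_{u,b}\,g=(F/k)\,Q_bk .
\]
As $u\leq2t/3$, \eqref{grad} gives $|Q_bk|\leq Cq_t(b)k$. Also $F^2/k\leq W(h_sg^2)$. Hence
\begin{equation}\label{K2}
\|K''_{u,b}\|^2\leq Cq_t(b)^2\leq C\varepsilon .
\end{equation}
For $K'$ we use the identity
\[
P_b(F^2/k)-\frac{(P_bF)^2}{P_bk}=\frac{k\,k^b}{P_bk}\,\big(Q_b(F/k)\big)^2 .
\]
Start from $(F,k)=(h_sg,h_s)$ and apply the $P_b$ one at a time, from left to right in layer $s$, then in layer $s-1$, and so on. By the identity, the step $(u,b)$ lowers $\sum a_uF^2/k$ by at least $c\|K'_{u,b}g\|^2$. When layer $u$ is finished, $F^2/k$ is fixed by $P_u$, so $a_u$ can be replaced by $a_{u-1}$ in this sum. Its initial value is $\|g\|^2$. Therefore
\begin{equation}\label{K1}
\sum_{u,b}\|K'_{u,b}\,g\|^2\leq C\|g\|^2 .
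\end{equation}

Finally, $K\otimes K=K'\otimes K+K''\otimes K'+K''\otimes K''$. In the first two terms, \eqref{K} or \eqref{K2} in one variable cancels the factor $(s-u+1)^{1/2}$ in \eqref{dual}, and \eqref{K1} in the other variable bounds the sum. The third term contributes at most $Ct^{3/2}\sum_xq_t(x)^4\leq C$. This proves \eqref{dual}.
\end{proof}

\subsection{Conclusion.}
We now combine the last three results.

\begin{proposition}\label{prop:decay}
For $1\leq s\leq t_*$,
\[
y_s+\sum_{s<u\leq t_*}\cE_u\leq C\theta^4s^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\Sigma_s=\theta^4+\sum_{u\leq s}\omega_u$. By Lemma \ref{lem:classical}, $\sum_{u\leq s}y_u\leq C\sqrt s\,\Sigma_s$. So some $s'\in[s/2,s]$ has $y_{s'}\leq Cs^{-1/2}\Sigma_s$. Summing \eqref{energy}, with $r=t$, over the times after $s'$ gives
\begin{equation}\label{boot}
y_s+\sum_{s<u\leq t_*}\cE_u\leq Cs^{-1/2}\Sigma_s .
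\end{equation}
Together with Lemma \ref{lem:quantum}, this yields $\Sigma_{\min(2s,t_*)}\leq(1+Cs^{-1/4})\Sigma_s$. Since $\Sigma_1\leq C\theta^4$, iteration along $s=1,2,4,\dots$ shows that $\Sigma_{t_*}\leq C\theta^4$. Now \eqref{boot} is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:copies}]
Take $A=\nu$ and $B=1$, with the time horizon $2t$. Then $\theta=-\mu$ and $m_t=[\nu_t]$. Let $\varsigma=\nu_t\otimes\nu_t$, so that $\Tr\varsigma=1$. H\"older's inequality for the trace, with exponents $4,2,4$, gives
\[
\|X_t-\varsigma\|_1=\big\|\varsigma^{1/4}(\varsigma^{1/4}\phi_t\varsigma^{1/4})\varsigma^{1/4}\big\|_1\leq\big(\Tr(\varsigma^{1/4}\phi_t\varsigma^{1/4})^2\big)^{1/2}=\sqrt{y_t}\leq C\mu^2t^{-1/4}.
\]
The second statement follows by testing against $O\otimes O$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In \eqref{AB} take $A=\nu e^{-\lambda\cN_+}$ and $B=e^{\lambda\cN_+}/\bar Z_t(\lambda)$. Then $\theta=-(\lambda+\mu)$ and $\tilde\theta=\lambda$. By \eqref{Z},
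\[
Z:=\Tr(BU_tAU_t^*)=Z_t(\lambda)/\bar Z_t(\lambda),\qquad\E Z=1 .
\]

\subsection{Upper bound.}
Proposition \ref{prop:decay} does not reach the final time, where $h_s$ is rough. We therefore cut the circuit at $s=\lfloor t/2\rfloor$. Both $s$ and $t-s$ are at most $t_*$. With $\tilde U=U_sU_t^*$,
\[
Z=\Tr\big((\tilde UB\tilde U^*)(U_sAU_s^*)\big).
\]
The unitary $\tilde U$ is independent of $U_s$. It consists of the first $t-s$ layers of the reversed circuit, whose gates are again independent and Haar distributed. Section \ref{sec:copies} applies to the reversed circuit with $A$ and $B$ exchanged. Let $\tilde\phi$ be the resulting operator at time $t-s$. The weight at that time is again $m_s=[h_sa_s]$. Averaging the two halves separately, we get $\E Z^2=\langle\one+\tilde\phi,\one+\phi_s\rangle_{m_s}$, that is,
\begin{equation}\label{split}
\Var Z=\langle\tilde\phi,\phi_s\rangle_{m_s}+\langle\one,\phi_s\rangle_{m_s}+\langle\one,\tilde\phi\rangle_{m_s}.
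\end{equation}
By Cauchy--Schwarz and Proposition \ref{prop:decay}, the first term is at most $C\theta^2\tilde\theta^2t^{-1/2}$.

For the second, take $\psi=\one$ in \eqref{step}. For $u\leq s$ this gives
\[
\langle\one,\phi_u\rangle_{m_u}-\langle\one,\phi_{u-1}\rangle_{m_{u-1}}=\sum_{\Omega^2}\phi_u(m_u-\hat m_u).
\]
Apply Lemma \ref{lem:weight} with $g=h_u/h_{u-1}$ and $\delta=C|\tilde\theta|q_t$, and then \eqref{w3}. We obtain
\[
|\langle\one,\phi_s\rangle_{m_s}|\leq C\tilde\theta^2\sum_{u=1}^s\big(t^{-3/4}\sqrt{\cE_u}+t^{-3/2}\theta^2\big).
\]
We have $\cE_1\leq C\theta^4$. By Cauchy--Schwarz and Proposition \ref{prop:decay}, the sum of $\sqrt{\cE_u}$ over $n<u\leq\min(2n,s)$ is at most $C\theta^2n^{1/4}$. Summing over dyadic $n$ gives $\sum_{u\leq s}\sqrt{\cE_u}\leq C\theta^2t^{1/4}$. So the second term of \eqref{split} is at most $C\theta^2\tilde\theta^2t^{-1/2}$, and by symmetry so is the third. This proves the upper bound.

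\subsection{Lower bound.}
Let $v_{s,b}$ be the gate of layer $s$ on the bond $b$, and put
\[
\Xi=\sum_{s=1}^t\sum_{b\in\cB_s}\big(\E[Z\,|\,v_{s,b}]-1\big).
\]
This is the Hoeffding projection of $Z-1$. By independence,
\begin{equation}\label{proj}
\E\,\Xi^2=\E[(Z-1)\Xi]\leq\Var Z .
\end{equation}
Averaging all gates other than $v=v_{s,b}$ gives $\E[Z\,|\,v]=\Tr(h_svav^*)$, where $a=\prod_{b'\in\cB_s\setminus\{b\}}P_{b'}\,a_{s-1}$. The functions $P_ba$ and $P_bh_s$ commute with $v$. Each of $Q_ba$ and $Q_bh_s$ is $\tau_b$ times a function of the other sites. Hence
\[
\E[Z\,|\,v]-1=\vartheta(v)\sum_\Omega(Q_ba)(Q_bh_s),\qquad\vartheta(v)=\frac{\operatorname{tr}_{V_1}(\tau_bv\tau_bv^*)}{2d^2},
\]
where $\operatorname{tr}_{V_1}$ is the usual trace on $V_1$. The group $U(V_1)$ acts irreducibly on the traceless matrices, which form a space of dimension $4d^4-1$. By Schur orthogonality, $\E\vartheta=0$ and $\E\vartheta^2=1/(4d^4-1)$.

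We return to the moduli described after Lemma \ref{lem:modulus}, assuming as we may that $\theta\tilde\theta\neq0$. Let $t\geq t_0$, $t/3\leq s\leq2t/3$, $b\in\cB_s$ and $|b|\leq\sqrt t$. For both $a_{s-1}$ and $h_s$, the increments of $\chi$ form a simple random walk law carried by $\cB_s$. By the local limit theorem, both increments across $b$ are at least $ct^{-1/2}$. One of the numbers $e^{\pm\theta}-1$ is at most $-c|\theta|$, and likewise for $\tilde\theta$. So on $\{\tau_b\neq0\}$ the functions $\tau_bQ_ba_{s-1}$ and $\tau_bQ_bh_s$ have constant signs, and
\[
|Q_ba_{s-1}|\geq c|\theta|t^{-1/2}a_s,\qquad|Q_bh_s|\geq c|\tilde\theta|t^{-1/2}h_s .
\]
The sign and the bound for $a_{s-1}$ pass to $a$, because $a_s$ is fixed by each $P_{b'}$, $b'\in\cB_s$. By \eqref{finite},
\[
\Big|\sum_\Omega(Q_ba)(Q_bh_s)\Big|\geq c|\theta\tilde\theta|\,t^{-1}\pi_s(\tau_b\neq0)\geq c|\theta\tilde\theta|\,t^{-1}.
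\]
There are at least $ct^{3/2}$ such pairs $(s,b)$. Therefore
\begin{equation}\label{Xi}
\E\,\Xi^2\geq\frac{c\,\theta^2\tilde\theta^2}{(4d^4-1)\sqrt t}.
\end{equation}
With \eqref{proj}, this completes the proof of Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The law of the SSEP current is the average over circuits of the law of $J_t$. So the identity in \eqref{variance} is the law of total variance. For fixed $t$ and $L$, we have $Z=1+\lambda(\kappa_1-\E\kappa_1)+O(\lambda^2)$ uniformly in the gates. Dividing Theorem \ref{thm:main} by $\lambda^2$ and letting $\lambda\to0$ gives the two inequalities in \eqref{variance}.

Tightness of $t^{1/4}\log Z$ follows from Chebyshev's inequality. Since $\Xi$ is a linear combination of independent copies of the bounded centered variable $\vartheta$, we have $\|\Xi\|_{L^4}\leq C_d\|\Xi\|_{L^2}$, with $C_d$ depending only on $d$. By \eqref{proj} and H\"older's inequality,
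\[
\|\Xi\|_{L^2}^2\leq\tfrac12\|\Xi\|_{L^2}^2+\|Z-1\|_{L^2}\|\Xi\|_{L^4}\,\P\big(|Z-1|>\tfrac12\|\Xi\|_{L^2}\big)^{1/4}.
\]
By \eqref{proj}, \eqref{Xi} and the upper bound, both $\|\Xi\|_{L^2}$ and $\|Z-1\|_{L^2}$ are of order $t^{-1/4}$. So the probability on the right stays bounded away from zero, which proves the last claim.
\end{proof}

\end{document}
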